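\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\title{A Dynamical System with Any Number\\ of Strange Attractors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every $N$, Johnson's six-dimensional R\"ossler-Lorenz hybrid is proved to
have $N$ coexistent attractors at suitable positive parameter values. By
adjusting one parameter, any number of them can be made strange and the rest
periodic.
\end{abstract}

\paragraph{Introduction.}
The R\"ossler-Lorenz hybrid
\begin{equation}\label{eJ}
\begin{aligned}
\dot u&=-v-w,      &\qquad \dot x&=\sigma(y-x)+\mu u,\\
\dot v&=x+ay,      &       \dot y&=(r-z)x-y,\\
\dot w&=b+(u-c)w,  &       \dot z&=xy-\beta w
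\end{aligned}
\end{equation}
is due to Johnson \cite{johnson}. His computations show two coexistent
attractors, unrelated by symmetry, each of which can be regular or chaotic.

This paper proves that the same equations can have any number of attractors,
with every division into strange ones and cycles occurring for a set of
$\beta$ of positive measure. It also proves that there can be infinitely many
stable cycles, and that the number of cycles is unbounded even if only $\mu$
and $\sigma$ are moved from Johnson's values. No numerical computation is used.

Infinitely many strange attractors are known to coexist in systems that are
freely perturbed or built for the purpose \cite{colli,pr,br}. Less is known
for a family given in advance. The closest result is by Benedicks and
Palmisano \cite{bp}, who obtain two strange attractors, or one with any number
of sinks, for a positive-measure set of H\'enon maps. For the R\"ossler flow,
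Caby \cite{caby} has recently established a single strange attractor. No proof
of arbitrarily many seems to have been published for a given quadratic flow.
And the saddle-focus mechanism of \cite{pr} is not available in the half-space
$w>0$ used below, since every equilibrium has $\beta w=-ay^2$.

Instead, a large oscillation of $(u,v)$ spins the pair $(y,z)$ through a large
angle, and the recoil depends on that angle only modulo $2\pi$. So the dynamics
nearly repeats itself as the amplitude grows. A similar effect gives ladders of
cycles in optomechanics \cite{mhg}. The strange attractors come from Berger's
version \cite{berger} of the Benedicks-Carleson theorem \cite{bc}. The device
of intersecting parameter sets of large measure is taken from
\cite{colli,pr,bp}.

A \emph{strange attractor} will mean the support of an ergodic
Sinai-Ruelle-Bowen (SRB) measure that has a positive Lyapunov exponent and
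governs the time averages of a set of positive volume in $\mathbb R^6$.
A \emph{trap} is a bounded open piece of a cross-section whose closure returns
into it.

\paragraph{Construction.}
Three successive limits turn eq.~(\ref{eJ}) into many copies of the H\'enon
map. Convergence of maps will mean convergence with all derivatives on compact
sets, jointly in variables and parameters.

\medskip\noindent\emph{Four variables.}
Take positive $g,\nu,K$, put $\Omega=1/(2\nu)$, and set
\begin{equation}\label{ePAR}
\mu=\sigma\Omega^2,\qquad b=g\Omega c^2,\qquad \beta=K\Omega/(agc).
\end{equation}
Use the time $\tau=\Omega t$ and the variables
\[
X=\Omega u,\quad S=v+\frac bc,\quad Y=\frac{ay}\Omega,\quad
Z=\frac{a(z-r)}\Omega,\quad \tilde x=\frac x\Omega,\quad \tilde w=w-\frac bc .
\]
Then eq.~(\ref{eJ}) is exactly
\[
\begin{aligned}
X'&=-S-\tilde w, & Y'&=-\tilde xZ-2\nu Y,\\
S'&=\tilde x+Y,  & Z'&=\tilde xY-K-K\tilde w/(g\Omega c),\\
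(\Omega/\sigma)\,\tilde x'&=X-\tilde x+Y/a,\qquad &
(\Omega/c)\,\tilde w'&=gX-\tilde w+X\tilde w/(\Omega c).
\end{aligned}
\]

Let $a,c,\sigma$ lie between $1/\varepsilon$ and $2/\varepsilon$. The last two
equations are then fast and attracting, and Fenichel's theorem \cite{fenichel}
applies. For any $k$, any bounded region of $(X,S,Y,Z,K)$ and small
$\varepsilon$, it gives a locally invariant $C^k$ \emph{slow manifold}
$\tilde x=X+O(\varepsilon)$, $\tilde w=gX+O(\varepsilon)$. A neighbourhood of
this is fibred by discs, which the flow carries into one another and contracts
exponentially. On the manifold the vector field is $O(\varepsilon)$-close in
$C^k$ to
\begin{equation}\label{eCORE}
X'=-S-gX,\qquad S'=X+Y,\qquad \zeta'=iX\zeta-2\nu Y-iK,
\end{equation}
where $\zeta=Y+iZ$.

\medskip\noindent\emph{Half a turn.}
Eq.~(\ref{eCORE}) has the symmetry $(X,S,\zeta)\mapsto(-X,-S,-\bar\zeta)$.
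Fix $\nu$, let $A$ be a large multiple of $2\pi$, and put
\[
K=\kappa A,\qquad g=d/A .
\]
Start at $S=0$, $X=A+\theta$, $\zeta=\sqrt A\,\eta_0$. Follow the solution to
the next zero of $S$, apply the symmetry, and write the result in the same form
with $(\theta_1,\eta_1)$. The return map to $\{S=0,\,X>0\}$ is the square of
this \emph{half-turn map}.

Write $\lambda=e^{-\pi\nu}$ and $\Gamma=\sqrt{2\pi}\,e^{i\pi/4}$, and introduce
\begin{equation}\label{eCO}
\psi=\theta-\kappa\log2-\tfrac14\pi d,\quad
\Theta=2\psi+\tfrac12\pi d+\pi,\quad
q=2\sqrt\lambda\,\bar\Gamma e^{i\psi}\eta_0 .
\end{equation}

\begin{lemma}\label{lHALF}
As $A\to\infty$ the half-turn map, in the coordinates
$(\Theta,q)\in\mathbb R\times\mathbb C$, converges to
\begin{equation}\label{eT}
\Theta_1=\Theta+\Re q-\pi d,\qquad
q_1=\lambda e^{i\Theta_1}(4\pi\kappa-i\bar q).
\end{equation}
During the half turn, $X=A\cos\tau+O(1)$.
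\end{lemma}

\begin{proof}
\emph{(a) Two integrals.} For $0\le\tau\le\pi$ define
\[
G(\tau)=\sqrt A\int_0^\tau e^{-iA\sin s}\,ds,\qquad
h_A(\tau)=\Im\int_0^\tau\bar G'G\,ds .
\]
Let $h=\log|\tan(\tau/2+\pi/4)|$, which is integrable and symmetric about
$\pi/2$, and let $\chi$ be the indicator function of $\tau>\pi/2$. Then for
$\tau\ne\pi/2$, with $C$ independent of $A$,
\begin{equation}\label{eG}
|G|\le C,\qquad |h_A|\le C+h,\qquad G\to\Gamma\chi,\qquad h_A\to h .
\end{equation}
To see this for $\tau<\pi/2$, integrate by parts:
\[
G=\frac i{\sqrt A}\bigl(e^{-iA\sin\tau}\sec\tau-1-R\bigr),\qquad
R=\int_0^\tau e^{-iA\sin s}\,d(\sec s).
\]
A second integration by parts gives $|R|\le2\sec^3\tau/A$. Also
\[
h_A'=\sec\tau-\Re\bigl[e^{iA\sin\tau}(1+R)\bigr].
\]
So where $\cos\tau\ge A^{-1/2}$,
\[
G=O(A^{-1/2}\sec\tau),\qquad h_A=h+O(A^{-1/2}+A^{-1}\sec^2\tau).
\]
The rest of $[0,\pi/2]$ has length $O(A^{-1/2})$, and there $G'$ and $h_A'$ are
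$O(\sqrt A)$. This proves eq.~(\ref{eG}) for $\tau<\pi/2$.

For the other half use
\[
G(\pi-\tau)=G(\pi)-G(\tau),\quad
h_A(\pi-\tau)=h_A(\pi)+h_A(\tau)-\Im\bigl[\bar G(\tau)G(\pi)\bigr].
\]
The second identity at $\tau=\pi$ gives $h_A(\pi)=0$, and $G(\pi)\to\Gamma$ by
stationary phase, since $e^{iA}=1$.

\emph{(b) Exact equations.} Define $\Phi,\phi,W,\eta,\rho$ by
\[
\Phi=\int_0^\tau\!X=A\sin\tau+\phi,\quad W=\int_0^\tau\!Y,\quad
\zeta=\sqrt A\,e^{i\Phi}\eta,\quad \rho=\eta+i\kappa e^{-i\phi}G .
\]
Then $S=\Phi+W$ and $\zeta=\bar G'f-i\kappa\bar G'G$, where $f=e^{i\phi}\rho$.
Eq.~(\ref{eCORE}) becomes
\begin{align}
\phi''+\phi&=-W-d\cos\tau-d\phi'/A,\label{ePHI}\\
\rho'&=-\nu\eta-\nu e^{-2i\Phi}\bar\eta+\kappa\phi'e^{-i\phi}G,\label{eRHO}\\
W&=\kappa h_A+\Re\Bigl(\bar Gf-\int_0^\tau\bar Gf'\Bigr),\label{eW}
\end{align}
with $\phi(0)=0$, $\phi'(0)=\theta$ and $\rho(0)=\eta_0$.

\emph{(c) The limit problem.} Part (d) shows that these equations tend to the
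following. The function $\eta$ obeys $\eta'=-\nu\eta$, apart from a jump
$-i\kappa\Gamma e^{-i\phi(\pi/2)}$ at $\tau=\pi/2$, and
\begin{gather*}
W=\kappa h+J\chi,\qquad
J=\sqrt\lambda\,\Re\bigl(\bar\Gamma e^{i\phi(\pi/2)}\eta_0\bigr),\\
\phi=\theta\sin\tau-\int_0^\tau\sin(\tau-s)\,(W+d\cos s)\,ds .
\end{gather*}
This problem has a unique solution, found first before $\pi/2$ and then after.
Since $\int_0^{\pi/2}h\cos s\,ds=\log2$ and $\int_0^\pi h\cos s\,ds=0$, it has
$\phi(\pi/2)=\psi$ and
\begin{equation}\label{eEND}
\phi'(\pi)=-\theta-J+\tfrac12\pi d,\quad W(\pi)=J,\quad
\eta(\pi)=\lambda\eta_0-i\kappa\sqrt\lambda\,\Gamma e^{-i\psi}.
\end{equation}

\emph{(d) Convergence.} Allow $\kappa$, $d$ and the initial values of $X,Y,Z$
to be complex. Bars and real parts now denote analytic continuations from real
values, so that $\rho$ and $\bar\rho$ are separate unknowns. Take any sequence
$A\to\infty$ with convergent data. Let $C_0$ bound $|\phi|+|\phi'|$ for the
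limit problem, and let $\tau_A\le\pi$ be the last time up to which the true
solution has $|\phi|+|\phi'|\le C_0+1$.

On $[0,\tau_A]$ the factors $e^{\pm i\Phi}$ are bounded. Eq.~(\ref{eRHO}) and
Gronwall's inequality then bound $\rho$, $\rho'$, $f'$ and their conjugates.
By eqs.~(\ref{eG}), (\ref{ePHI}) and (\ref{eW}), $W$ and $\phi''$ are
$O(1+h)$. So the solution does not blow up, and $\phi,\phi',\rho,\bar\rho$ are
equicontinuous. Extend them by constants beyond $\tau_A$, and take a
subsequence along which they converge uniformly and $\tau_A\to\tau_*$.

On $[0,\tau_*)$, $\eta$ tends boundedly, except at $\pi/2$, to
$\rho-i\kappa e^{-i\phi}\Gamma\chi$. The integral of $e^{-2i\Phi}\bar\eta$
therefore tends to zero by the Riemann-Lebesgue lemma. Because $f'$ is bounded
and $G\to\Gamma\chi$ in $L^1$, the bracket in eq.~(\ref{eW}) tends to
$\bar\Gamma f(\pi/2)\chi$. By dominated convergence the limit solves problem (c)
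on $[0,\tau_*]$. Hence $|\phi|+|\phi'|<C_0+1$ at $\tau_A$ for large $A$, which
forces $\tau_A=\pi$.

Thus $\phi,\phi',W,\eta$ at time $\pi$ converge locally uniformly in the
complex data. They are holomorphic in the data, so their derivatives converge
too.

\emph{(e) Reaching the section.} Return to real data. Since
$S=A\sin\tau+O(\sqrt A)$ and $S'=A\cos\tau+O(\sqrt A)$, the next zero of $S$ is
near $\pi$. At $\tau=\pi$,
\[
X+A=\phi'(\pi),\qquad S=\phi(\pi)+W(\pi),\qquad
\zeta/\sqrt A=e^{i\phi(\pi)}\eta(\pi).
\]
In the time $A(\tau-\pi)$, the rates of change of these three variables
converge to $0$, $-1$ and $-i\zeta/\sqrt A$. In the limit, therefore, $S=0$ is
reached transversally with $\zeta/\sqrt A=e^{-iJ}\eta(\pi)$. The symmetry and
eq.~(\ref{eEND}) give
\[
\theta_1=\theta+J-\tfrac12\pi d,\qquad
\eta_1=-e^{iJ}\bigl(\lambda\bar\eta_0+i\kappa\sqrt\lambda\,\bar\Gamma e^{i\psi}\bigr).
\]
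Now $\Re q=2J$, which yields the formula for $\Theta_1$. Using
$\bar\Gamma/\Gamma=-i$ and $\bar\Gamma^2=-2\pi i$,
\[
q_1=-\lambda e^{i(\psi_1+\psi+J)}(4\pi\kappa-i\bar q),
\]
and $\psi_1+\psi+J+\pi=\Theta_1$.
\end{proof}

\noindent\emph{The H\'enon map.}
Fix $B>0$, let $\ell$ be large, and substitute in eq.~(\ref{eT})
\begin{gather}
\lambda=B/\ell,\qquad 4\pi\kappa\lambda=\ell+\alpha/\ell,\qquad
\pi d=\ell-\alpha'/\ell,\label{eSC}\\
\Theta=\xi/\ell,\qquad q=\pi d+P/\ell+iQ.\nonumber
\end{gather}
The resulting map is analytic in $1/\ell$. Expanding $e^{i\xi_1/\ell}$ shows
that as $\ell\to\infty$ it converges to
\[
\xi_1=\xi+P,\qquad P_1=\alpha+\alpha'-\tfrac12\xi_1^2+B(\xi_1-Q),\qquad
Q_1=\xi_1-B .
\]
In the coordinates
\[
p_1=\tfrac12(1+B-\xi-P),\quad p_2=-\tfrac12B(1+B-\xi),\quad
p_3=\tfrac12B(Q-\xi+B)
\]
this is
\begin{equation}\label{eH}
H_e(p)=(p_1^2+p_2+p_3+e,\;-Bp_1,\;0),
\end{equation}
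with $e=\frac14(1+2B-B^2)-\frac12(\alpha+\alpha')$. On the plane $p_3=0$ it is
the H\'enon map with Jacobian $B$.

\medskip\noindent\emph{Many copies.}
Lemma~\ref{lHALF} can be applied to one system at several amplitudes at once.

\begin{prop}
Fix $B>0$, distinct numbers $s_1,\dots,s_N$, an integer $k\ge3$, a tolerance
$\delta>0$ and a compact set of values of $(p,e)$. For each
$(a,b,c,\sigma,\mu)$ in a non-empty open set of positive values, there is a
non-constant affine function $\beta(e)$, positive on that compact set, for
which the following hold there.
\begin{itemize}
\item[(i)] The slow manifold has $N$ cross-sections with coordinates $p$. The
return map to the $j$th is $\delta$-close to $H_{e+s_j}^2$ in $C^k$, jointly in
$p$ and $e$.
\item[(ii)] This map has a locally invariant, normally contracted surface
$p_3=U_j(p_1,p_2,e)$. On the surface it is $\delta$-close in $C^k$ to the square
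of the planar H\'enon map with parameter $e+s_j$.
\item[(iii)] The maximum of $u$ over a turn from the $j$th section lies in an
interval that is disjoint from those of the other sections.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\nu,\kappa,d$ by eq.~(\ref{eSC}) with $\alpha'=0$, and put $K=\kappa A$
and $g=d/A$. Then $e$ is an affine function of $K$, and so of $\beta$.

Let $A_j$ be a multiple of $2\pi$ nearest to $A(1+s_j/\ell^2)$. Relative to
$A_j$, the same $K$ and $g$ have scaled values $\kappa A/A_j$ and $dA_j/A$. As
$A\to\infty$, these correspond in eq.~(\ref{eSC}) to
\[
\alpha_j=\frac{\alpha-s_j}{1+s_j/\ell^2},\qquad \alpha_j'=-s_j .
\]
As $\ell\to\infty$, the H\'enon parameter at amplitude $A_j$ therefore tends
to $e+s_j$.

Now take $\ell$ large, then $A$ large, then $\varepsilon$ small. This gives (i).
It also gives (iii), because the maximum of $\Omega u$ is $A_j+O(1)$ while
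$|A_i-A_j|\to\infty$ for $i\ne j$. Both survive small changes of
$\nu,g,a,c,\sigma$, which by eq.~(\ref{ePAR}) fill an open set of
$(a,b,c,\sigma,\mu)$.

For (ii), use (i) with $k+1$, a larger compact set and a smaller tolerance. Cut
off the difference from $H^2_{e+s_j}$ outside the original set. Treat $e$ as a
variable and write the resulting map as $(F_1,F_2)$, where $F_1$ gives the new
value of $\pi_0=(p_1,p_2,e)$ and $F_2$ the new $p_3$. Then $F_2$ has compact
support and is as small as desired in $C^{k+1}$.

Let $U(\pi_0)$ be small in $C^{k+1}$ and supported in a fixed large ball. Since
$B\ne0$, the map $F_1(\cdot,U)$ is a diffeomorphism of $\mathbb R^3$. So the
graph of $U$ is carried to the graph of
\[
U^*=F_2(\cdot,U)\circ F_1(\cdot,U)^{-1}.
\]
Because $F_2$ is small, $U\mapsto U^*$ preserves a small $C^{k+1}$ ball of such
functions and contracts the supremum norm. Its fixed point $U_j$ is small in
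$C^k$. The derivative normal to the graph is
$\partial F_2/\partial p_3-DU_j\cdot\partial F_1/\partial p_3$, which is also
small.
\end{proof}

\paragraph{Properties.}
The first result extends Johnson's observation from two attractors to $N$.

\begin{theorem}\label{tMAIN}
For every $N\ge1$ there is a non-empty open set of positive
$(a,b,c,\sigma,\mu)$ such that, for each of its points and every $r$, there is
an interval $I$ of positive $\beta$ with the following properties.
\begin{itemize}
\item For $\beta\in I$, eq.~(\ref{eJ}) has $N$ traps $T_1,\dots,T_N$ that vary
continuously with $\beta$. No orbit visits two of them, and no affine symmetry
of the equations relates attractors of different traps.
\item For each $m=0,1,\dots,N$ there is a subinterval $I_m\subset I$ throughout
which each of $T_{m+1},\dots,T_N$ holds an asymptotically stable cycle.
\item For $\beta$ in a subset of $I_m$ of more than half its measure, each of
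$T_1,\dots,T_m$ holds a strange attractor as well.
\end{itemize}
\end{theorem}

The proof uses two published theorems.
\begin{itemize}
\item (Berger \cite[Main Theorem]{berger}.) For every $\epsilon>0$ there are
$\gamma_0>-2$ and $\delta_*>0$ with this property. If
$E:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm below $\delta_*$, then
\begin{equation}\label{eBER}
(x_1,x_2)\mapsto(x_1^2+\gamma,\,0)+E(x_1,x_2,\gamma)
\end{equation}
has an ergodic, hyperbolic SRB measure for all $\gamma$ in a subset of
$[-2,\gamma_0]$ of relative measure greater than $1-\epsilon$.
\item (Pugh and Shub \cite{ps}.) An ergodic SRB measure of a $C^2$
diffeomorphism, with no zero exponent, has a basin of positive volume.
\end{itemize}

The return maps are close to $H_e^2$ rather than $H_e$, so windows of even
period are needed. The rescaling is standard (compare
\cite[\S3.4]{pt}), but the sizes of the windows matter here.

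\begin{lemma}\label{lWIN}
Let $f_e(p_1)=p_1^2+e$. For large $n$ there are real $e_n,\delta_n,\omega_n$,
with $e_n+2$ and $-\delta_n$ positive of order $4^{-n}$ and $\omega_n$ positive
of order $16^{-n}$, such that for $e=e_n+\omega_n\gamma$
\[
\delta_n^{-1}f_e^{\,n-1}(e+\delta_n^2V)\to V+\gamma\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Let $L_e$ be the Poincar\'e function at the fixed point of $f_e$ near $2$,
whose multiplier is $m_e$. It is entire, holomorphic in $e$ near $-2$, and has
$L_e'(0)=1$ and $f_e(L_e(s))=L_e(m_es)$. In particular
$L_{-2}(s)=2\cos\sqrt{-s}$.

The fixed point is $2-\frac13(e+2)+\cdots$. So $f_e(e+s)=L_e(D(e,s))$ near
$(e,s)=(-2,0)$, where $D=-\frac83(e+2)-4s+\cdots$ is holomorphic. Hence
$f_e^{\,n-1}(e+s)=L_e(m_e^{n-2}D)$. With $e=-2+4^{2-n}\hat e$ and
$s=4^{2-n}\hat s$, this converges locally uniformly on $\mathbb C^2$ to
\[
2\cos\sqrt{\tfrac83\hat e+4\hat s}\,.
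\]
The limit vanishes at $(\hat e,\hat s)=(3\pi^2/32,0)$, where both its partial
derivatives are negative. Let $e_n$ correspond to the nearby real zero with
$s=0$. Let $1/\delta_n$ and $\delta_n/\omega_n$ be the derivatives of
$f_e^{\,n-1}(e+s)$ in $s$ and $e$ at that zero. Taylor's theorem gives the
claim, with error $O(4^{-n})$.
\end{proof}

At $B=0$, the $n$th iterate of the planar H\'enon map is
$(f_e^{\,n-1}(e+p_1^2+p_2),0)$. Put $p_1=\delta_nx_1$, $p_2=\delta_n^3x_2$ and
$e=e_n+\omega_n\gamma$. By Lemma~\ref{lWIN}, if $n$ is large and then $B$ is
small, this iterate is as close as desired to $(x_1^2+\gamma,0)$. Call these
coordinates \emph{window} $n$.

\begin{proof}[Proof of Theorem~\ref{tMAIN}]
Take $\gamma_0$ and $\delta_*$ from Berger's theorem with $\epsilon=1/(2N)$.
Choose large even integers
\[
n_N<n_N'<n_{N-1}<n_{N-1}'<\dots<n_1<n_1'<n_0,
\]
each much larger than the one before. Put $s_j=e_{n_j'}+2$, so that
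$0<s_1<\dots<s_N<\frac12$. Let $I$ correspond to $-2\le e\le-\frac32$, and $I_m$
to
\[
e=e_{n_m}+\omega_{n_m}\gamma,\qquad -2\le\gamma\le\gamma_0 .
\]
By Lemma~\ref{lWIN} the integers can be chosen so that, on each $I_m$:
\begin{itemize}
\item for $j\le m$, the value $e+s_j$ lies in window $n_m$, with $\gamma$
shifted only by the arbitrarily small amount $s_j/\omega_{n_m}$;
\item for $j>m$, the value $e+s_j$ lies in window $n_j'$, with rescaled
parameter $(e+2)/\omega_{n_j'}$ between $0$ and $\frac18$.
\end{itemize}
Next choose $B$ small. Finally apply the Proposition with $k=3$, with a compact
set large enough to contain the finitely many iterates involved, and with
$\delta$ small.

\emph{Traps.} Write $e'=e+s_j$, which lies in $[-2+s_1,-1]$. Consider the box
\[
|p_1|<1-\tfrac12e',\qquad |p_2|,\,|p_3|<s_1/10 .
\]
On its closure, $p_1^2+e'$ lies in $[e',1+e'^2/4]$, and so is at least $s_1/4$
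inside the permitted range of $p_1$. For small $B$, $H_{e'}$ therefore maps the
closure into the box. So does the $j$th return map, by (i). Thickening the box
along Fenichel's fibres gives $T_j$.

By (iii), no orbit visits two traps. The divergence of eq.~(\ref{eJ}) is
$u-c-\sigma-1$. An affine symmetry preserves the divergence, and hence $u$. So
by (iii) it cannot relate attractors of different traps.

\emph{Cycles.} Let $j>m$. On the surface of (ii), the $(n_j'/2)$th iterate of
the return map is close to $(x_1^2+\gamma',0)$ for some
$0\le\gamma'\le\frac18$. It therefore has a hyperbolic attracting fixed point.
The three directions normal to the surface are contracted, so this is a stable
cycle of eq.~(\ref{eJ}).

\emph{Strange attractors.} Let $j\le m$. On the surface of (ii), the
$(n_m/2)$th iterate of the return map has the form (\ref{eBER}), with $E$ small
in $C^2$ on a large box. Cut $E$ off outside the box, keeping its norm below
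$\delta_*$. Invariant probability measures are unaffected by the cut-off, since
$x_2$ becomes small in one step and orbits with large $|x_1|$ escape.

Berger's theorem gives an SRB measure, except for a proportion less than
$1/(2N)$ of $I_m$. It has one positive exponent, and one negative exponent
because the Jacobian is small. The three normal exponents are negative. So its
unstable manifolds in the five-dimensional section are those in the surface,
and it remains an SRB measure there. By the theorem of Pugh and Shub its basin
has positive volume. Suspension gives a strange attractor of the flow.

There are at most $N$ values of $j$. So all $m$ strange attractors exist
together on more than half of $I_m$.

Lastly, each of these cycles and strange attractors has a point in the $j$th
section with $p_1=O(4^{-n})$, where $n$ is its window, and with
$p_2,p_3=O(B+\delta)$. That point is in $T_j$.
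\end{proof}

The Proposition also transfers the Newhouse phenomenon to the hybrid.

\begin{theorem}\label{tINF}
For each $(a,b,c,\sigma,\mu)$ in a non-empty open set of positive values, there
are positive $\beta$ at which eq.~(\ref{eJ}) has infinitely many asymptotically
stable cycles in a bounded region.
\end{theorem}

\begin{proof}
For small $B>0$ and some $e$ near $-2$, the H\'enon map has a dissipative saddle
with a quadratic homoclinic tangency, which unfolds generically with $e$
\cite[\S6.3]{pt}. The same is then true of its square, and of any $C^4$-close
family. Apply the Proposition with $N=1$, $s_1=0$ and $k=4$. A $C^3$ family of
surface diffeomorphisms that unfolds such a tangency has nearby parameter
values with infinitely many sinks \cite{newhouse,robinson}. By (ii) these are
stable cycles of eq.~(\ref{eJ}).
\end{proof}

Johnson proposes the $\mu$-$\sigma$ plane for further study, with
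$a=b=0.2$, $c=5.7$, $\beta=\frac83$ and $r=28$. The number of attractors is
already unbounded there.

\begin{theorem}\label{tPLANE}
Fix any positive $a,b,c,\beta$, any $r$ and any $N$. If $\Omega$ is large
enough, $\sigma$ is then large enough, and $\mu=\sigma\Omega^2$, then
eq.~(\ref{eJ}) has $N$ asymptotically stable cycles. On them $v$ oscillates with
amplitudes close to the first $N$ positive zeros of the Bessel function $J_0$.
\end{theorem}

\begin{proof}
By Fenichel's theorem it is enough to find hyperbolic stable cycles of the
reduced system in which $x=y+\Omega^2u$. Use the time $\tau=\Omega t$, and new
variables $A,\vartheta,\eta$ defined by
\[
\Omega u+i(v+w)=Ae^{i\vartheta},\qquad
y+i(z-r)=e^{iA\sin\vartheta}\eta .
\]
Then $\vartheta'=1+O(1/\Omega)$ and, with errors $O(1/\Omega)$,
\[
\begin{aligned}
\Omega A'&=\bigl[(1+a)y+b-cw\bigr]\sin\vartheta,\\
\Omega w'&=b-cw,\\
\Omega\eta'&=-i\eta\,(ay+b-cw)-e^{-iA\sin\vartheta}(y+i\beta w).
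\end{aligned}
\]
Write $\eta=\eta_R+i\eta_I$. Averaging over $\vartheta$ gives
\[
\begin{aligned}
\dot A&=-(1+a)J_1(A)\,\eta_I,\qquad\qquad \dot w=b-cw,\\
\dot\eta&=-i\eta\bigl[aJ_0(A)\eta_R+b-cw\bigr]
-\tfrac12\bigl[\eta+J_0(2A)\bar\eta\bigr]-i\beta wJ_0(A).
\end{aligned}
\]
Each positive zero $A_*$ of $J_0$ gives an equilibrium with $w=b/c$ and
$\eta=0$. Two of its eigenvalues are $-c$ and $-\frac12[1+J_0(2A_*)]$. The other
two belong to the pair $(A,\eta_I)$, whose matrix is
\[
\begin{pmatrix}
0&-(1+a)J_1(A_*)\\
\beta bJ_1(A_*)/c&-\frac12[1-J_0(2A_*)]
\end{pmatrix}.
\]
Since $|J_0(2A_*)|<1$ and $J_1(A_*)\ne0$, all four have negative real part. By
the averaging theorem \cite[Theorem 4.1.1]{gh}, each such equilibrium gives a
hyperbolic stable cycle for large $\Omega$.
\end{proof}

\paragraph{Conclusion.}
Johnson's equations, with no added terms and no change of sign, support
arbitrarily many strange attractors together with arbitrarily many cycles. The
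attractors are not images of one another under an affine symmetry. They occupy
different amplitudes of one oscillation.

The strange attractors obtained here need large $a$, $c$ and $\sigma$, so
nothing is proved about the particular pair displayed in \cite{johnson}. The
traps may hold further attractors. It remains open whether eq.~(\ref{eJ}) can
have infinitely many strange attractors, and whether arbitrarily many occur in
the $\mu$-$\sigma$ plane of Theorem~\ref{tPLANE}.

\end{document}
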